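# A short proof of online Lewis weight sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Woodruff and Yasuda that online $\ell_p$ subspace embeddings need only $\tilde O(d^{\max(1,p/2)}/\varepsilon^2)$ rows, and of their one-shot sampling theorem. One argument covers both $p<2$ and $p>2$. We write $|t|^p$ exactly as an integral of noisy threshold functions, then control all directions and scales together by Markov's and Jensen's inequalities. The argument uses no chaining, covering numbers, symmetrization or matrix concentration.

## 1. Results and previous work

Let $A\in\mathbb R^{n\times d}$ have rows $a_1,\dots,a_n$, which we may assume are nonzero. Let $A_k$ consist of its first $k$ rows. Put
$$F_k(x)=\|A_kx\|_p^p,\qquad \kappa=\|A\|\max_k\|A_k^+\|,\qquad K=\log(2n\kappa).$$
Here $\|\cdot\|$ is the operator norm and $^+$ is the pseudoinverse. Throughout, $\varepsilon,\delta\in(0,1)$ and $|\cdot|$ is the Euclidean norm. The constants $C_p$, and those in $O(\cdot)$, depend only on $p$.

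An *online coreset algorithm* reads the rows of a fixed $A$ in order. It irrevocably gives each row a multiplier $s_i\ge0$, and keeps the rows with $s_i\ne0$. With $\tilde F_k(x)=\sum_{i\le k}s_i|\langle a_i,x\rangle|^p$, the goal is
$$|\tilde F_k(x)-F_k(x)|\le\varepsilon F_k(x)\qquad\text{for all $x$ and all $k\le n$.}\tag{1}$$
We write $F=F_n$ and $\tilde F=\tilde F_n$. As in [WY], the algorithm may maintain side information, and may use $n$ and a bound on $\kappa$ to set its sampling rate.

The main theorem of Woodruff and Yasuda [WY, Theorem 3.8] achieves (1) with probability $1-\delta$. The table gives the number of rows, omitting a factor $O(\varepsilon^{-2})$. Read $\log d$ and $\log n$ as $\log 2d$ and $\log 2n$.

| | [WY] | This paper |
|---|---|---|
| $p>2$ | $d^{p/2}K^{p/2+1}(\log^2d\,\log n+\log\frac1\delta)$ | $(dK)^{p/2}\log\frac n\delta$ |
| $1<p<2$ | $dK(\log^2d\,\log n+\log\frac1\delta)$ | $dK\log\frac n\delta$ |
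| $p=1$ | $dK\log\frac n\delta$ | $dK\log\frac n\delta$ |
| $0<p<1$ | $dK(\log^3d+\log\frac1\delta)$ | $dK\log\frac n\delta$, or $dK(\log^2d+\log\frac1\delta)$ |

Their theorem lists no bound for $p=2$, a case settled earlier in [CMP].

### Statements

Positive numbers $w_i$ are *one-sided Lewis weights* for $A$ if
$$\langle a_i,x\rangle^2\le w_i^{2/p}\,x^\top Mx\quad\text{for all $i,x$,}\qquad\text{where } M=\sum_i w_i^{1-2/p}a_ia_i^\top.\tag{2}$$
This is the definition in [WY]: $w_i$ is at least the $i$th leverage score of $\operatorname{diag}(w)^{1/2-1/p}A$.

*Sampling at rate $\alpha$* means setting $q_i=\min(1,\alpha w_i)$ and, independently for each $i$, taking $s_i=1/q_i$ with probability $q_i$ and $s_i=0$ otherwise. If $\sum_i w_i\le T$, the scalar Chernoff bound shows that at most $2\alpha T$ rows are kept, except with probability $e^{-\alpha T/3}$.

**Theorem 1.** Let $p\in(0,\infty)\setminus\{2\}$. Let $w$ be one-sided Lewis weights with sum at most $T$, and put $B=\max(1,T^{p/2-1})$. Sample at rate
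$$\alpha\ge C_pB\varepsilon^{-2}\log(2n/\delta).$$
Then with probability at least $1-\delta$, we have $|\tilde F(x)-F(x)|\le\varepsilon F(x)$ for all $x$.

For $p>2$ and $T=O(d)$, this gives the one-shot sampling guarantee of [WY, Theorem 1.3] without its factor $\log^2d$.

**Theorem 2.** For $p\in(0,\infty)\setminus\{2\}$, sampling by the online Lewis weights of [WY] achieves (1) with probability at least $1-\delta$, and keeps
$$O\big(\varepsilon^{-2}(dK)^{\max(1,p/2)}\log(2n/\delta)\big)\quad\text{rows.}$$

For $p<1$, the bound stated in [WY] has no $\log n$ in its last factor. Section 4 explains why their sampling rate does not give this for all prefixes simultaneously. The statement is nevertheless true.

**Theorem 3.** For $0<p<2$, there is an online coreset algorithm that achieves (1) with probability at least $1-\delta$, and keeps $O\big(\varepsilon^{-2}dK(\log^2(2d)+\log(1/\delta))\big)$ rows.

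Theorem 3 adds a restart rule whose test takes time exponential in $d$. The theorem in [WY] makes no claim about running time, so Theorems 2 and 3 together imply every case of it.

### Previous proofs

The proof in [WY] builds on Cohen and Peng [CP] and on the embedding theory of [BLM, LT, SZ]. It symmetrizes, splits rows, constructs weights for an auxiliary matrix, and bounds a Rademacher process. For $p\ne1$, that bound uses covering estimates and Dudley's integral.

The difficulty lies in the offline sampling estimate. The best other proofs I know are these.

- For $p>2$, Kosov [Kos, Corollary 4.4], improving Guédon and Rudelson [GR], obtains $O(\varepsilon^{-2}d^{p/2}\log(2d/\varepsilon))$ independent samples after Lewis's change of density. This work and its recent successor [DKM] use generic chaining.
- For $p\le2$, Dai and Kosov [DK] recently obtained $O(\varepsilon^{-2}d\log 2d)$ samples without chaining. They expand $|t|^p$ as a positive series, lift each term to an operator on homogeneous polynomials, prove a heat-trace estimate, and apply the Lieb–Tropp inequality.
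- For $p=1$ alone, there is Talagrand's short argument by the contraction principle (see [CP]). The general framework of [JLLS] uses chaining.

Recent embeddings with no logarithmic factor, such as [RR, PT], are offline constructions and do not come from independent sampling.

**What is new** is the proof in Section 2. It is self-contained, treats both ranges of $p$ together, and uses only scalar probability. The single-logarithm order of the offline bound is due to the works above.

**Borrowed ideas.** Step 3 is the PAC-Bayesian change of measure, applied to random matrices and tensors in [AC, Oli, Zhi]. The map in Step 2 comes from Barthe's transport proof [Bar] of Ball's geometric Brascamp–Lieb inequality. A different positive decomposition of $|t|^p$ is central to [DK]. Section 3 uses the weights of [WY] and the determinant potential of [CMP]. We prove everything we use from these sources.

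## 2. Proof of Theorem 1

### Normalization

Restrict to the span of the rows, so that $M$ is invertible. Put $u_i=w_i^{-1/p}M^{-1/2}a_i$, and use $M^{1/2}x$ as the new variable. **For a vector $y$, we write $y_i$ for $\langle u_i,y\rangle$.** Then
$$|u_i|\le1,\qquad \sum_iw_iu_iu_i^\top=I,\qquad \sum_iw_ix_i^2=|x|^2,\qquad F(x)=\sum_iw_i|x_i|^p.$$
Taking the trace shows that $T\ge1$.

If $|x|=1$, then $|x_i|\le1$, so $F(x)\ge1$ for $p\le2$. For $p>2$, Hölder's inequality gives $F(x)\ge T^{1-p/2}$. Thus $BF\ge1$ on the unit sphere. In the original coordinates, this says
$$(x^\top Mx)^{p/2}\le BF(x).\tag{3}$$

### Step 1. A power is an integral of noisy thresholds

Let $L=4\log(4n)$, and let $g$ be a Gaussian vector with density $\gamma(z)\propto e^{-L|z|^2}$. Since $\Pr(|g_i|>v)\le2e^{-Lv^2}$, the event $\max_i|g_i|\le\frac12$ has probability at least $\frac12$.

Let $Z$ be $g$ conditioned on this event. Then $Z$ is symmetric, its density $\rho$ satisfies $\rho\le2\gamma$, and $|Z_i|\le\frac12$ for all $i$. We write $\mathbb E$ for expectation over the noise and $\mathbb E_s$ for expectation over the sample.

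For $t\in\mathbb R$ and $r>0$,
$$|t/r+Z_i|>1\iff r<\frac{|t|}{1-\operatorname{sign}(t)Z_i}.$$
The fraction on the right is at most $2|t|$. By symmetry, its $p$th moment is $c_i|t|^p$, where $c_i=\mathbb E(1-Z_i)^{-p}$. Jensen's inequality gives $c_i\ge1$. So the function $h_i(y)=\mathbf 1\{|y_i|>1\}/c_i$ takes values in $[0,1]$, and
$$|x_i|^p=\int_0^2\mathbb E\,h_i(x/r+Z)\,d(r^p)\qquad\text{whenever }|x|=1.\tag{4}$$

### Step 2. One reference density for all shifts of the noise

Let $\tau(t)=\int_0^t\min(1,v^{-2})\,dv$. Then $|\tau(t)|\le\min(|t|,2)$ and $\log\tau'(t)=-2\log_+|t|$, where $\log_+=\max(0,\log)$. Consider the following map and its Jacobian:
$$\Theta(y)=\sum_iw_i\tau(y_i)u_i,\qquad \Theta'(y)=\sum_iw_i\tau'(y_i)u_iu_i^\top .$$
The Jacobian is positive definite everywhere, so $\Theta$ is injective. By change of variables, the positive function
$$\nu(y)=\gamma(\Theta(y))\det\Theta'(y)$$
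satisfies $\int\nu\le1$.

We bound its two factors using
$$|\Theta(y)|^2\le\sum_iw_i\tau(y_i)^2,\qquad \log\det\Theta'(y)\ge-2\sum_iw_i\log_+|y_i|.$$
The first inequality is Cauchy–Schwarz applied to $\langle\Theta(y),v\rangle=\sum_iw_i\tau(y_i)v_i$ with $|v|=1$.

For the second, a unit eigenvector $v$ of $\Theta'(y)$ has eigenvalue $\sum_iw_iv_i^2\tau'(y_i)$, which is an average of the numbers $\tau'(y_i)$. By concavity, its logarithm is at least $\sum_iw_iv_i^2\log\tau'(y_i)$. Sum over an orthonormal eigenbasis and use $|u_i|\le1$.

Define the cost of a shift $x$ by
$$D(x)=\mathbb E\log\frac{\rho(Z)}{\nu(x+Z)}.$$
Since $\rho\le2\gamma$ and $|Z|^2=\sum_iw_iZ_i^2$, the two inequalities give
$$D(x)\le\log2+\sum_iw_i\,\mathbb E\Big[L\big(\tau(x_i+Z_i)^2-Z_i^2\big)+2\log_+|x_i+Z_i|\Big].$$
Because $\mathbb EZ_i=0$, we have $\mathbb E[\tau(t+Z_i)^2-Z_i^2]\le\min(t^2,4)$. Also $\log_+|t+z|\le\log_+|2t|+\log_+|2z|$. Setting $\psi(t)=\min(t^2,4)+2\log_+|2t|$, we obtain
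$$D(x)\le\log2+L\sum_iw_i\psi(x_i)+2\sum_iw_i\,\mathbb E\log_+|2Z_i|.\tag{5}$$
The last sum is zero for our noise. We record it for Section 4.

### Step 3. Markov and Jensen

Put
$$H(y)=\sum_iw_i(s_i-1)h_i(y),\qquad V(y)=\sum_iw_ih_i(y).$$
The variables $X_i=\alpha w_i(s_i-1)$ are independent and centered, with $|X_i|\le1$ and $\mathbb E_sX_i^2\le\alpha w_i$. (If $q_i=1$, then $X_i=0$.)

Fix $\lambda\in(0,1]$. Since $e^v\le1+v+v^2$ for $|v|\le1$, we have $\mathbb E_se^{\pm\lambda hX_i}\le e^{\lambda^2\alpha w_ih}$ for $h\in[0,1]$. Hence the functions $S_\pm=\lambda\alpha(\pm H-\lambda V)$ satisfy $\mathbb E_se^{S_\pm(y)}\le1$ for every $y$.

By Fubini's theorem and Markov's inequality, with probability at least $1-\delta$,
$$\int e^{S_\pm(y)}\nu(y)\,dy\le\frac2\delta\qquad\text{for both signs.}$$
Fix such a sample. For **every** $x$, substituting $y=x+z$ and applying Jensen's inequality gives
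$$\frac2\delta\ \ge\ \mathbb E\Big[e^{S_\pm(x+Z)}\frac{\nu(x+Z)}{\rho(Z)}\Big]\ \ge\ \exp\big(\mathbb ES_\pm(x+Z)-D(x)\big).$$
Therefore
$$|\mathbb EH(x+Z)|\le\lambda\,\mathbb EV(x+Z)+\frac{D(x)+\log(2/\delta)}{\lambda\alpha}\qquad\text{for all }x.\tag{6}$$

### Step 4. Integrate along a ray

We have
$$\int_0^2\psi(t/r)\,d(r^p)\le C_p|t|^{\min(p,2)}.\tag{7}$$
For $p>2$, this follows from $\psi(t)\le5t^2$. For $p<2$, extend the integral to $(0,\infty)$ and rescale $r$ by $|t|$. The resulting integral converges because $\psi$ is quadratic near zero and logarithmic at infinity.

Let $|x|=1$. The sum $\sum_iw_i|x_i|^{\min(p,2)}$ equals $F(x)$ or $1$, so it is at most $BF(x)$. Thus (5) and (7) give
$$\int_0^2D(x/r)\,d(r^p)\le C_pLBF(x).\tag{8}$$
Apply (6) at $x/r$ and integrate against $d(r^p)$ over $(0,2)$. By (4), $\mathbb EH$ integrates to $\tilde F(x)-F(x)$ and $\mathbb EV$ integrates to $F(x)$. Hence
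$$|\tilde F(x)-F(x)|\le\Big(\lambda+\frac{C_pB\,(L+\log(2/\delta))}{\lambda\alpha}\Big)F(x).$$
Take $\lambda=\varepsilon/2$. For the stated $\alpha$, the bracket is at most $\varepsilon$. Homogeneity extends the bound to all $x$. ∎

**Remark (near $p=2$).** The constant in (7) blows up as $p\to2$, but one more logarithm avoids this. For $1\le p\le3$ and $0<|t|\le1$, splitting at $r=|t|$ bounds the integral by $C|t|^{\min(p,2)}\log(e/|t|)$, with $C$ absolute. The indices with $|x_i|<1/T$ then contribute at most $C\log(eT)$ to the weighted sum. So the rate $CB\varepsilon^{-2}(\log(2T)\log(2n)+\log(1/\delta))$ suffices throughout this range, including $p=2$.

## 3. Proof of Theorem 2

Start with $M_0=0$. When $a_i$ arrives, set
$$w_i=\begin{cases}\min\{1,(a_i^\top M_{i-1}^+a_i)^{p/2}\}&\text{if }a_i\in\operatorname{range}M_{i-1},\\ 1&\text{otherwise,}\end{cases}\qquad M_i=M_{i-1}+w_i^{1-2/p}a_ia_i^\top .$$
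Then sample the row at rate $\alpha$. The weights do not depend on the sample, and the only side information is $M_i$.

**Lemma 4.** For each $k$, the numbers $w_1,\dots,w_k$ are one-sided Lewis weights for $A_k$. Moreover, $\sum_{i\le n}w_i\le C_pdK$.

*Proof.* If $w_i<1$, then $\langle a_i,x\rangle^2\le w_i^{2/p}x^\top M_{i-1}x$ by Cauchy–Schwarz. If $w_i=1$, then $\langle a_i,x\rangle^2\le x^\top M_ix$. The matrices $M_i$ increase, so (2) holds for every prefix.

Scaling $A$ does not change the weights, so assume $\max_k\|A_k^+\|=1$ and $\|A\|=\kappa$. Let $P(M)$ be the product of the nonzero eigenvalues of $M$, with $P(0)=1$. There are two kinds of rows.

- A row in the range of $M_{i-1}$ multiplies $P$ by $1+w_i^{1-2/p}a_i^\top M_{i-1}^+a_i\ge1+w_i\ge2^{w_i}$.
- At most $d$ rows enlarge the range. Such a row multiplies $P$ by $\langle a_i,v\rangle^2$, where $v$ is a unit vector in the new range orthogonal to the old one. This factor equals $|A_iv|^2$, which is at least $1$.

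Hence $\sum_iw_i\le d+\log_2P(M_n)$. For unit $x$ we have $F(x)\le n\kappa^p$, so (3) with $T=n$ gives $\|M_n\|\le n^{1+2/p}\kappa^2$. Thus $\log_2P(M_n)\le C_pdK$. ∎

Apply Theorem 1 to each prefix, with $T=C_pdK$ and failure probability $\delta/(2n)$. A union bound gives (1) with probability at least $1-\delta/2$, at rate $\alpha=C_pB\varepsilon^{-2}\log(2n/\delta)$. At most $2\alpha T$ rows are kept, except with probability $e^{-\alpha T/3}\le\delta/2$. This proves Theorem 2. ∎

## 4. The remaining logarithm for $p<1$

This section is needed only to match the last line of the table, although it works for all $p<2$.

For $p<1$, [WY] uses a rate $\alpha$ independent of $n$ and $\kappa$. Such a rate cannot control all prefixes at once. To see this, put $\beta=1/(2\alpha)$ and take the rank-one stream
$$a_1=1,\qquad a_i=\beta^{1/p}(1+\beta)^{(i-2)/2}\quad(i\ge2).$$
Then $w_i=\beta$ and $q_i=\frac12$ for $i\ge2$. There is an $\ell=\ell(\alpha,p)$ such that $F_{k+\ell}\ge4F_k$ for all $k$. As $n\to\infty$, with probability tending to one some $\ell$ consecutive rows are all dropped, which violates (1) for $\varepsilon\le\frac12$.

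We therefore first remove $n$ from the rate, and then add restarts.

### 4.1. A rate independent of $n$

**Proposition 5.** Let $0<p<2$ and $\alpha\ge C_p\varepsilon^{-2}\log(2T/\delta)$.

(a) The conclusion of Theorem 1 holds.

(b) If the online weights have sum at most $T$, then (1) holds with probability at least $1-\delta$.

*Proof of (a).* Take $L=4\log(4T/\delta)$ and $Z=g$, with no conditioning. Inequalities (5) and (6) remain valid, since they use only that $Z$ is symmetric, $\rho\le2\gamma$ and $0\le h_i\le1$. Moreover,
$$\mathbb E\log_+|2g_i|\le\int_{1/2}^\infty2e^{-Lv^2}\frac{dv}v\le\frac4Le^{-L/4}\le\frac1{4T},$$
so (8) also remains valid, with $B=1$.

To replace (4), let $\varphi_i(t)=\Pr(|t+g_i|>1)-\Pr(|g_i|>1)$. This function is even, nonnegative and bounded. It vanishes to second order at $0$, and it is at least $\frac12$ for $|t|\ge2$. So $c_i=\int_0^\infty\varphi_i(1/r)\,d(r^p)$ is finite and at least $\frac18$.

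Take $h_i(y)=\mathbf 1\{|y_i|>1\}/(8c_i)$. Rescaling $r$ gives
$$\tfrac18|x_i|^p=\int_0^\infty\big[\mathbb Eh_i(x/r+g)-\mathbb Eh_i(g)\big]\,d(r^p),$$
with a nonnegative integrand. Hence, for $|x|=1$,
$$\tfrac18|\tilde F(x)-F(x)|\le\int_0^2|\mathbb EH(x/r+g)|\,d(r^p)+4|\mathbb EH(g)|+\int_2^\infty|\mathbb EH(x/r+g)-\mathbb EH(g)|\,d(r^p).$$

Since $\mathbb EV(g)\le2Te^{-L}\le1\le F(x)$, we have $\int_0^2\mathbb EV(x/r+g)\,d(r^p)\le5F(x)$. By (6) and (8), the first term is at most $C_p(\lambda+L/(\lambda\alpha))F(x)$.

For the other two terms, put $\sigma^2=\mathbb E[H(g)^2]$. Independence gives $\mathbb E_s\sigma^2\le2Te^{-L}/\alpha$. By Markov's inequality, $\sigma\le e^{-L/4}/\sqrt\alpha$ with probability at least $1-\delta$. On this event, $|\mathbb EH(g)|\le1/\sqrt\alpha$.

Since $H$ is even,
$$\mathbb EH(v+g)=\mathbb E\Big[H(g)\,\frac{\gamma(g-v)+\gamma(g+v)}{2\gamma(g)}\Big].$$
The fraction has mean $1$ and variance $\cosh(2L|v|^2)-1$. For $r\ge2$, Cauchy–Schwarz and the power series of $\cosh$ give
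$$|\mathbb EH(x/r+g)-\mathbb EH(g)|\le\sigma\sqrt{\cosh(2L/r^2)-1}\le\frac{4\sigma e^{L/4}}{r^2}\le\frac4{r^2\sqrt\alpha}.$$
This is integrable against $d(r^p)$ on $(2,\infty)$ because $p<2$.

With probability at least $1-2\delta$, the relative error is therefore at most $C_p(\lambda+L/(\lambda\alpha)+\alpha^{-1/2})$ for every $x$. Take $\lambda$ to be a small multiple of $\varepsilon$, and halve $\delta$.

*Proof of (b).* We use the Lévy–Ottaviani inequality [KW, Proposition 1.1.1]: the partial sums $Y_k$ of independent random vectors in a finite-dimensional normed space satisfy
$$\Pr\big(\max_k\|Y_k\|>3t\big)\le3\max_k\Pr(\|Y_k\|>t).$$

Group the times $k$ by the value of $\lfloor2\sum_{i\le k}w_i\rfloor$. There are at most $3T$ groups. Let $l$ be the last time in a group. By (2) and (3), $|\langle a_i,x\rangle|^p\le w_iF_l(x)$ for $i\le l$. So every $k$ in the group satisfies $F_l-F_k\le F_l/2$, that is, $F_l\le2F_k$.

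Apply the inequality to $Y_k=\tilde F_k-F_k$ for $k\le l$, with $t=\varepsilon/6$ and the norm $\|Y\|=\sup_{F_l(x)=1}|Y(x)|$. By (a), each probability on its right side is at most $\delta/(9T)$. A union bound over the groups finishes the proof. ∎

### 4.2. Proof of Theorem 3

We may assume $d\le n$, since otherwise we keep every row. We may also assume $\delta\ge1/n$, since otherwise Theorem 2 suffices. We take $\varepsilon\le\frac13$ and obtain relative error $14\varepsilon$, which is enough after rescaling $\varepsilon$. Put
$$\theta=(2d)^{-2/p},\qquad b=d\log_2(1/\theta)\ge d,\qquad W=4b=O(d\log 2d).$$

**The algorithm.** Work in phases. Let $M$ be the matrix at the end of the previous phase, initially $0$. Write $\theta M=R^\top R$, where $R$ has at most $d$ nonzero orthogonal rows.

Compute online weights afresh on the rows of $R$, followed by the unread input. The rows of $R$ receive weight and multiplier $1$, and are never output. Let $G(x)$ be the sum of $|\langle a,x\rangle|^p$ over the rows seen so far in the phase, including those of $R$.

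Using these weights, draw two samples:

- a *coarse* sample at rate $\alpha=C_p\varepsilon^{-2}\log 2d$, which supplies the output;
- a *fine* sample at rate $C_p\varepsilon^{-2}\log2n$, which is side information and is erased when the phase ends.

Call their estimates $G^c$ and $G^f$. After tentatively sampling an input row, check whether either of the following holds:

1. The total weight in the phase exceeds $W$.
2. The coarse sample has more than $10\alpha W$ rows, or $|G^c(x)-G^f(x)|>3\varepsilon G^f(x)$ for some $x$.

If so, output the current row with multiplier $1$ and end the phase. Otherwise, commit to its coarse multiplier.

Given the past, the longest prefix of the phase's stream with weight at most $W$ is fixed. By Proposition 5(b), the coarse estimates along this prefix are all within a factor $1\pm\varepsilon$ of $G$, except with probability $1/20$. The same holds for the fine estimates, except with probability $1/(20n^2)$.

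**Accuracy.** There are at most $n$ phases, so all these fine estimates are accurate except with probability $1/(20n)$. In that case, the error committed in a phase is always at most $7\varepsilon G$. Indeed, every committed coarse estimate passed the test, and the last row adds no error.

Let $G_j$ be the final value of $G$ in phase $j$, or its current value if the phase is still running. By (3), the matrix $R$ that opens phase $j+1$ satisfies
$$\|Rx\|_p^p\le d\,(\theta\,x^\top Mx)^{p/2}\le G_j(x)/2.$$
At time $k$, this gives $\sum_jG_j\le F_k+\frac12\sum_jG_j$, so $\sum_jG_j\le2F_k$. The total error is at most $14\varepsilon F_k$.

**Size.** Call a phase *unlucky* if it is ended by the second condition while its weight is at most $W$. Two accurate estimates pass the test, and Markov's inequality bounds the coarse sample size. So, given the past, a phase is unlucky with probability at most $\frac1{20}+\frac1{20}+\frac1{10}=\frac15$.

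Normalize $A$ and follow $\log_2P(M)$ as in Lemma 4. Replacing $M$ by $\theta M$ lowers it by at most $b$, and input rows never lower it. Over a phase of weight greater than $W$, its net increase is at least $W-d-b\ge2b$. Also, $(x^\top Mx)^{p/2}\le G(x)\le2F(x)$, so $\log_2P(M)\le C_pdK$ throughout.

If $J$ phases are completed and at most half of them are unlucky, it follows that $Jb/2\le C_pdK$. This is impossible once $J$ is a sufficiently large constant multiple of $K$. For such $J$, the probability of completing $J$ phases is therefore at most $2^J5^{-J/2}\le1/(2n)$.

Each phase outputs at most $10\alpha W+1$ rows. With probability at least $1-1/n\ge1-\delta$, the output is thus accurate and has $O(\varepsilon^{-2}dK\log^2(2d))$ rows. ∎

**Resources.** The fine sample has expected size $O(\varepsilon^{-2}d\log(2d)\log(2n))$, which is within the output bound. A second row sample also serves as side information in [CLS].

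The test over all $x$ may be replaced by a test on a sufficiently fine finite grid of the unit sphere, in the coordinates of Section 2. On that sphere $G\ge1$, and both estimates have an explicit modulus of continuity. The bound $7\varepsilon G$ still holds if discrepancies up to $4\varepsilon G^f$ go undetected.
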